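\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\LARGE\bf Roy equations with exponentially small\\[0.3em]
sensitivity to the Regge input}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Caprini, Colangelo, Gasser and Leutwyler compared two Regge models and found
that the low energy predictions for $\pi\pi$ scattering barely distinguish
them. In the Roy equations, however, the contribution from the region $s>s_2$
only falls off like $1/s_2$. We derive exact, crossing symmetric equations
with the same subtraction constants and the same S- and P-wave kernels, in
which that region is needed only at momentum transfers $-t\gtrsim 2s_2/7$.
The contribution of any Regge input with an exponential diffraction peak then
decreases exponentially with $s_2$. For $\sqrt{s_2}=1.42$ GeV the equations
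follow from axiomatic analyticity, and the Pomeron term in the exotic S-wave
shrinks by a factor of 2.6 to 6. For 2 GeV they require Mandelstam
analyticity, and the factor is 12 to 70. In exchange, the higher partial waves
below $s_2$ receive more weight. We also show that no Regge input of the usual
type can be exactly crossing symmetric if it is combined with finitely many
partial waves.
\end{abstract}

\section{Introduction}
The Roy equations \cite{Roy} express the $\pi\pi$ partial waves in terms of
the two S-wave scattering lengths and of integrals over the imaginary parts.
Together with chiral symmetry, they lead to sharp low energy predictions
\cite{ACGL,CGL}. Above some point $s_2$, the imaginary parts are taken from a
Regge model. Pel\'aez and Yndur\'ain \cite{PY} (referred to as PY) objected to
the model used. In reply, Caprini, Colangelo, Gasser and Leutwyler \cite{CCGL}
(CCGL) repeated the analysis with the model of PY and
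$\sqrt{s_2}=1.42$ GeV. Most results hardly moved. The exceptions were the
exotic S-wave phase, displaced by $1.4^\circ$ at 0.8 GeV, and the D-wave
scattering length $a_2^0$, displaced by $1.5\,\sigma$. They also found that
the model of PY violates crossing symmetry.

The Regge input has since been improved \cite{CCL,GKPY}, partly by imposing
crossing sum rules, in the manner of Pennington \cite{Pennington}. It remains
an ingredient of the most recent analyses \cite{PRR,SINN}. The equations used
in all of this work involve the high energy amplitude in or near the forward
direction, where it is largest. The dependence on the model therefore dies out
slowly: like $1/s_2$ in the Roy equations and roughly like $1/\sqrt{s_2}$ in
the once subtracted ones of ref.~\cite{GKPY}. The bounds that follow from
crossing and unitarity in effective field theories are also power-like, of
order $1/s_2^2$ \cite{CHVD}.

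We show that the equations can be rearranged, without approximation and
without further subtraction constants, so that the diffraction peak above
$s_2$ does not enter at all. For Regge models, the power of $s_2$ is then
replaced by an exponential.

The tool is a dispersion relation on the curves
$(s+\lambda)(t+\lambda)(u+\lambda)=\mbox{const}$. Crossing symmetric
dispersion relations go back to refs.~\cite{AK,MRW}; see
\cite{Anant,Geometric} for later developments. The closest earlier work is
that of Bhat, Chowdhury, Saha and Sinha \cite{Stringy}, which builds on
ref.~\cite{Song}. These authors introduced the parameter $\lambda$, gave the
representation for a fully symmetric amplitude and observed that its
convergence is controlled by the behaviour at $t=-\lambda$. We add three
things: the representation for pions with isospin, with $a_0^0$ and $a_0^2$ as
the only constants; a proof of its range of validity at the physical pion
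mass; and the bound that results if $\lambda$ is taken proportional to $s_2$.

Sections \ref{sec:frame} and \ref{sec:Roy} state the assumptions and the new
equations. The bound is derived in section \ref{sec:asym} and applied in
sections \ref{sec:thr} and \ref{sec:S2}. Section \ref{sec:waves} describes
what it costs, and section \ref{sec:cross} concerns the crossing properties of
Regge models. The proof of the representation is given in the appendices.

\section{Framework}\label{sec:frame}
We set $M_\pi=1$ and use the normalization of ref.~\cite{ACGL}. With
$A_s=A(s,t,u)$, $A_t=A(t,u,s)$, $A_u=A(u,s,t)$, the isospin amplitudes are
\[
T^0=3A_s+A_t+A_u\,,\qquad T^1=A_t-A_u\,,\qquad T^2=A_t+A_u\,.
\]
The integration variable is called $s'$, and $v=s'-4$. As usual, we take the
imaginary parts to be continuous in $s'$, with the normal threshold behaviour.
We distinguish two levels of analyticity.

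\medskip\noindent
{\it (i) Axiomatic analyticity} \cite{Martin,JinMartin}. For $|t|<4$, and for
$t$ near the interval $-28<t\leq0$, the amplitude is analytic and polynomially
bounded in the cut $s$-plane and obeys a twice subtracted dispersion relation.
The partial wave series for $\im T^I(s',t)$ has positive coefficients. It
converges in the ellipse with foci $t=0$, $t=-v$ and right extremity
\begin{equation}\label{tM}
t_M=\frac{16s'}{s'-4}\;\;(s'<16)\,,\qquad
\frac{256}{s'}\;\;(16\leq s'\leq32)\,,\qquad
\frac{4s'}{s'-16}\;\;(s'\geq32)\,.
\end{equation}
All of these ellipses contain the interval $-28<t<4$.

\medskip\noindent
{\it (ii) Mandelstam analyticity.} In addition, $\im T^I(s',t)$ is singular
only if $t$ is real, larger than 4, and
\begin{equation}\label{ds}
(s'-4)(t-16)\geq64\qquad\mbox{or}\qquad (s'-16)(t-4)\geq64\,,
\end{equation}
or if the same holds for $u$. No bound at large $t$ is needed.

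\section{Roy equations}\label{sec:Roy}
Fix $\lambda>0$ and define
\begin{equation}\label{y}
y=(s+\lambda)(t+\lambda)(u+\lambda)=y_0+(s+\lambda)\,tu-\lambda\,s(s-4)\,,
\end{equation}
where $y_0=\lambda^2(4+\lambda)$ is the value at threshold. For each $s'$, let
$t'$ and $u'$ be the momentum transfers that give the same value of $y$:
\begin{equation}\label{tp}
t'+u'=-v\,,\qquad t'u'=\frac{\lambda\,s'v+y-y_0}{s'+\lambda}\,.
\end{equation}
From the imaginary parts at the point $(s',t')$, form
\begin{equation}\label{w}
w_0=\frac{\im T^0-\im T^2}{3}\,,\qquad
w_1=\frac{\im T^1}{2(t'-u')}\,,\qquad w_2=\frac{\im T^2}{2}\,.
\end{equation}
These are symmetric in $t'$ and $u'$, and hence analytic in $y$. Finally, let
\begin{multline}\label{k}
k(s,t,u)=\frac{w_0}{s'-s}+\frac{w_2+(s-u)\,w_1}{s'-t}
+\frac{w_2+(s-t)\,w_1}{s'-u}\\
-\frac{w_2+(s'+2s-4)\,w_1}{s'+\lambda}\,.
\end{multline}
We write $k_A=k(4,0,0)$ and $k_B=k(0,4,0)$. In both of these, the $w_i$ are
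evaluated at $y=y_0$. The representation reads
\begin{align}\label{rep}
A(s,t,u)&=16\pi a_0^2+\frac{4\pi}{3}\,(2a_0^0-5a_0^2)\,s
+\frac1\pi\int_4^\infty\! ds'\;\bar k(s,t,u)\,,\\
\bar k(s,t,u)&=k(s,t,u)-k_B-\frac s4\,(k_A-k_B)\,.\nonumber
\end{align}
In appendices \ref{app:der}--\ref{app:range} we prove that it is exact, at all
physical angles, in the following two cases:
\begin{itemize}
\item[(a)] Under assumption (i), for $\lambda=28$ and $4\leq s<32$, that is,
up to 0.79 GeV. The partial wave series for the $w_i$ then converge for all
$s'$.
\item[(b)] Under (i) and (ii), for every $\lambda>0$, provided
$4\leq s\leq33$ and $s(s-4)\leq852+8192/\lambda$. This covers $s\leq31$ for
all $\lambda$, and the whole interval up to 0.8 GeV for $\lambda\leq78$.
\end{itemize}

The contributions of the S- and P-waves to the $w_i$ do not depend on the
angle. For these waves, the last term in (\ref{k}) is linear in $s$ and
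cancels in $\bar k$. What remains is the familiar sum of three functions of a
single variable \cite{ACGL}. The partial wave projection of (\ref{rep}) thus
yields the Roy equations with their usual subtraction terms and S- and P-wave
kernels. Only the expression for the driving terms is new. The right hand side
of (\ref{rep}) is symmetric in $t$ and $u$, so the amplitudes built from it
are crossing symmetric for any input.

\section{Asymptotics}\label{sec:asym}
Let $R(s,t,u)$ be the part of the integral in (\ref{rep}) that comes from
$s'>s_2$. We consider physical points with $s\leq\min(33,\lambda+4)$ and take
\begin{equation}\label{lam}
28\leq\lambda\leq\lambda_2\equiv\frac{2s_2(s_2-4)}{7s_2+8}\,.
\end{equation}
Note that $\lambda_2>\frac27s_2-\frac32$. For $\sqrt{s_2}=1.42$ GeV one finds
$\lambda_2=28.1$, which just admits case (a). For 2 GeV, $\lambda_2=57$.

The main result is the inequality
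\begin{align}\label{bound}
|R(s,t,u)|&\leq C\int_{s_2}^\infty\frac{ds'}{s'^3}\;m(s')\,,\\
m(s')&=\max_I\;\max_{\lambda\,\leq\,-t\,\leq\,3\lambda/2}
\Big\{|\im T^I(s',t)|+\lambda\,|\partial_t\im T^I(s',t)|\Big\}\,,\nonumber
\end{align}
where $C$ is a pure number, independent of $\lambda$, of $s_2$ and of the
amplitude. The total cross sections above $s_2$ do not appear, nor does any
other property of the region $-t<\lambda$.

To prove this, we first locate $t'$. Inserting $0\leq tu\leq\frac14(s-4)^2$ in
(\ref{y}) gives
\begin{equation}\label{yrange}
0\leq y\leq y_0\,,\qquad y_0-y\leq\lambda\,s(s-4)\,.
\end{equation}
Here $y\geq0$ follows from $s\leq\lambda+4$, and $y\leq y_0$ from
$(s+\lambda)(s-4)\leq4\lambda s$. For $s'\geq s_2$, eqs.~(\ref{tp}) and
(\ref{lam}) then imply
\[
t'u'\leq\frac{\lambda s'v}{s'+\lambda}\leq\frac29\,v^2\,.
\]
Hence $t'$ and $u'$ are real and can be ordered so that $t'-u'\geq v/3$, which
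means $-u'\geq2v/3>\lambda$. As
$(t'+\lambda)(u'+\lambda)=y/(s'+\lambda)$ is not negative, $-t'\geq\lambda$.
As $t'u'\leq\lambda v$, also $-t'\leq3\lambda/2$. These statements hold for
every value of $y$ between 0 and $y_0$.

Now write $\bar k=\bar k_1+\bar k_2$, where $\bar k_1$ is obtained by
evaluating all of the $w_i$ at $y_0$. In $\bar k_1$, the subtraction removes
everything that is linear in $s$, in particular the last term of (\ref{k}).
In the other terms, the coefficients of $w_0$ and $w_2$ are linear in $s$ up
to $O(s'^{-3})$, and that of $w_1$ up to $O(s'^{-2})$. Since
$|w_1|\leq3m/2v$, we get $\bar k_1=O(m/s'^3)$.

The remainder $\bar k_2$ is the expression (\ref{k}) with $w_i$ replaced by
$w_i(y)-w_i(y_0)$. From (\ref{tp}),
\[
\frac{\partial t'}{\partial y}=-\frac1{(s'+\lambda)(t'-u')}\,,
\]
so by (\ref{yrange}) the point $t'$ moves by $O(\lambda/s'^2)$. Consequently
$w_0$ and $w_2$ change by $O(m/s'^2)$ and $w_1$ by $O(m/s'^3)$. Their
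coefficients are $O(1/s')$ and $O(1)$, respectively, so that
$\bar k_2=O(m/s'^3)$. All estimates are uniform, because $s\leq33$, $s'>103$
and $\lambda<s'$. This proves (\ref{bound}).

\medskip
We draw two consequences, setting $\lambda=\lambda_2$. In a Regge model, the
imaginary parts and their $t$-derivatives are bounded, for $u\leq t\leq0$, by
a multiple of $s^\gamma e^{bt}$, with some $\gamma<2$ and $b>0$. This holds,
for instance, for all of the terms in the representation of PY. For every such
input,
\begin{equation}\label{exp}
R=O\!\left(s_2^{\gamma-1}\,e^{-\frac27\,b\,s_2}\right).
\end{equation}
The same estimate applies to the difference between the driving terms of any
two such models. In the standard equations, a constant total cross section
gives a term of order $1/s_2$ (see section \ref{sec:S2}).

In QCD, the exponential is expected to give way to a power at large momentum
transfer. Suppose that $\im T^I$ and $t\,\partial_t\im T^I$ are bounded there
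by a multiple of $s^\gamma|t|^{-\gamma-n}$, with $\gamma<2$, so that they fall
like $s^{-n}$ at fixed angle. Then
\begin{equation}\label{power}
R=O(s_2^{-2-n})\,.
\end{equation}
The quark counting rules \cite{counting} give $n=2$, and independent quark
scattering \cite{Landshoff} gives $n=\frac32$. Under either hypothesis, the
remainder is determined by hard scattering and falls off much faster than in
the standard equations.

\section{Threshold parameters}\label{sec:thr}
Expanding (\ref{rep}) around threshold gives sum rules that replace those of
Wanders and of Froissart and Gribov. A derivative with respect to $s$ or $t$
acts either on the rational factors in (\ref{k}) or on $t'$, and the latter
produces a factor of order $\lambda/s'^2$. The proof of (\ref{bound})
therefore goes through, with higher $t$-derivatives included in $m$. In
particular, (\ref{exp}) also holds for the asymptotic contribution to each of
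the effective ranges and to the scattering lengths with $\ell\geq1$.

As an example, the coefficient of $t^2$ in $T^I(4,t)$ is $60\pi a_2^I$. At
$s=4$ we have $y-y_0=-(4+\lambda)\,t^2$, and obtain
\begin{align}
a_2^0&=\frac1{30\pi^2}\int_4^\infty\! ds'\left\{
\frac{w_0+4w_2+2(s'+4)\,w_1}{s'^3}
-\frac{4+\lambda}{s'+\lambda}\left(\tfrac32\dot k_A+\dot k_B\right)\right\},
\nonumber\\
a_2^2&=\frac1{30\pi^2}\int_4^\infty\! ds'\left\{
\frac{w_0+w_2-(s'+4)\,w_1}{s'^3}
-\frac{4+\lambda}{s'+\lambda}\;\dot k_B\right\}.
\end{align}
The dot means that the $w_i$ are differentiated with respect to $t'u'$, and
everything is evaluated at $y=y_0$. For S- and P-wave imaginary parts, these
formulae reduce to the Wanders representation in appendix D of CCGL.

\section{Exotic S-wave}\label{sec:S2}
To see what the gain is at realistic values of $s_2$, we take the phase shift
that was most sensitive in CCGL. We evaluate the Pomeron contribution to its
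driving term $d_0^2$ at the upper end of range (a), $s=32$, using
\begin{equation}\label{pom}
\im T^I(s',t)=\sigma\,s'\left\{e^{bt}+(-1)^Ie^{bu}\right\}.
\end{equation}
The values $\sigma=15$ mb and $b=0.05$ ($2.6\,\mbox{GeV}^{-2}$) approximate
the Pomeron of PY. We also consider a steeper peak, $b=0.08$
($4.1\,\mbox{GeV}^{-2}$). The contribution takes the form
\begin{equation}\label{d02}
d_0^2=\frac{\sigma}{32\pi^2}\int_{s_2}^\infty\frac{ds'}{s'^2}\;\kappa(s')\,,
\end{equation}
where $\kappa$ is given in appendix \ref{app:num}. In the standard equations,
$\kappa$ tends to a positive constant, 1450 for $b=0.05$. In the new ones, it
tends to $1792\,e^{-b\lambda}$. Table \ref{tab:res} shows the outcome of an
elementary quadrature.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c||r|r|r|}\hline
$s_2$&$\lambda$&$b$&standard&eq.~(\ref{rep})&ratio\\\hline
103.5 (1.42 GeV)&28&0.05&0.036&0.014&2.6\\
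&&0.08&0.032&0.0056&6\\\hline
207 (2.01 GeV)&56&0.05&0.017&0.0014&12\\
&&0.08&0.015&0.0002&$\sim70$\\\hline
\end{tabular}
\end{center}
\caption{\label{tab:res}Contribution of the Pomeron (\ref{pom}) to $d_0^2$ at
0.79 GeV. An amplitude of 0.01 corresponds to a phase of about $0.6^\circ$.}
\end{table}

\section{Higher partial waves}\label{sec:waves}
The amplitude does not depend on $\lambda$. What is removed from the
asymptotic region must therefore reappear in the waves with $\ell\geq2$ below
$s_2$. For instance, the $f_2(1270)$, treated as a narrow resonance,
contributes 0.008 to $d_0^2$ in the standard equations and 0.043 for
$\lambda=28$ (appendix \ref{app:num}). The increase of 0.035 is of the same
size as the decrease of 0.022 in the first line of table \ref{tab:res}. The
two do not balance exactly. The comparison omits the width of the $f_2$, the
other waves and the other Regge terms, and CCGL found that the asymptotics of
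PY does not balance the $f_2$ in the crossing sum rules, either.

Below $s_2$, the imaginary parts are in part needed at unphysical angles,
$z'^2=1-4t'u'/v^2$. At the mass of the $f_2$ and for $y=y_0$, one finds
$z'^2=-0.06$ for $\lambda=28$ and $-0.69$ for $\lambda=56$. In case (a) the
partial wave series always converges. For substantially larger $\lambda$ it
diverges on part of the range and must be rearranged. Under assumption (ii),
the $w_i$ are analytic in the $z'^2$-plane, cut from some point $z_0^2>1$ to
infinity. Following ref.~\cite{conformal}, one may expand them in powers of
\[
\omega=\frac{1-\sqrt{1-z'^2/z_0^2}}{1+\sqrt{1-z'^2/z_0^2}}\,.
\]
This series converges in the entire cut plane, and its coefficients are fixed
by the physical amplitude around $90^\circ$. The extrapolation amplifies
experimental errors, the more so the larger $\lambda$ is.

We have thus shown that the dependence on the asymptotic input is reduced. We
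have not shown that the total uncertainty obtained with present data is
smaller. That would require solving the equations and propagating the errors
of the higher waves, which we have not done.

\section{Regge models and crossing symmetry}\label{sec:cross}
The conflict with crossing symmetry found in CCGL is not confined to one
choice of parameters. Suppose that, above $s_2$,
\[
\im T^I(s,t)=f^I(s,t)+(-1)^If^I(s,u)\,,
\]
where each $f^I$ is a finite sum of terms $c(s)\,t^j\,e^{b(s)t}$ with
\[
|c(s)|\leq Ks^\gamma\,,\qquad\gamma<2\,,\qquad 0<b_0\leq b(s)\leq b_1\ln s\,.
\]
This allows for linear trajectories and an arbitrary energy dependence of the
cross sections, and includes the model of PY. Suppose further that only
finitely many partial waves have an imaginary part below $s_2$. We claim that
{\it if the fixed-$t$ representation built with this input is crossing
symmetric, then the imaginary parts vanish above $s_2$ and contain only S- and
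P-waves below $s_2$.} The reason is the familiar one that such residues lack
the $t$-channel cuts.

Choose $0<\epsilon<1$ with $\gamma+b_1\epsilon<2$. Differentiate the crossing
relation $\vec T(s,t)=C_{st}\vec T(t,s)$ at $s=\epsilon$, $n\geq2$ times with
respect to $s$. The subtractions drop out on the left, which becomes
\[
\frac{n!}{\pi}\int_4^\infty\! ds'\left\{\frac{\bf 1}{(s'-\epsilon)^{n+1}}
+\frac{(-1)^n\,C_{su}}{(s'-4+\epsilon+t)^{n+1}}\right\}\im\vec T(s',t)\,.
\]
This is analytic in the strip $0<\mathrm{Re}\,t<(n-\gamma)/b_1$. The right
hand side is a dispersion integral in $t$. It is analytic for
$\mathrm{Re}\,t>0$, except for a cut along $t\geq4$, where its imaginary part
is $C_{st}\,\partial_s^n\im\vec T(t,s)$. The two sides agree near
$t=\epsilon$, so this imaginary part vanishes within the strip.

At almost every energy, all sufficiently high derivatives with respect to the
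momentum transfer therefore vanish at $\epsilon$, so that $\im\vec T$ is a
polynomial in that variable. Above $s_2$, it is also a finite sum of
polynomials multiplied by nonconstant exponentials, and must hence be zero.
The left hand side is then analytic in the whole half-plane for each $n\geq2$.
It follows that $\im\vec T$ is linear in the momentum transfer, as claimed.

The argument is linear in the input. Applied to a difference, it shows that a
given low energy input is compatible with at most one asymptotic
representation of this class. It does not determine the size of the violation,
which can be small.

\section{Summary and conclusions}
CCGL established the stability of the low energy analysis by comparing two
models. We have constructed equations in which the dependence on the model is
parametrically smaller, for all Regge models of the usual type.
\begin{itemize}
\item The representation (\ref{rep}) is exact. It has the same subtraction
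constants and S- and P-wave kernels as that of Roy.
\item With $\lambda\simeq\frac27s_2$, the region above $s_2$ enters only
through $\lambda\leq-t\leq\frac32\lambda$. Its contribution is exponentially
small for a Regge input, and of order $s_2^{-4}$ if the quark counting rules
hold. In the standard equations, it is of order $s_2^{-1}$.
\item At 1.42 GeV, axiomatic analyticity suffices. Larger values of $\lambda$
rely on Mandelstam analyticity and on an extrapolation in the scattering
angle.
\item A nonzero Regge input of the usual type, combined with finitely many
partial waves, always violates crossing symmetry.
\end{itemize}
The weight is shifted from the asymptotic region to the D-, F- and higher
waves in the resonance region. The best value of $\lambda$ depends on how well
these are measured, and the variation of the result with $\lambda$ provides a
test of the input.

\appendix
\numberwithin{equation}{section}
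\section{Derivation for small $\lambda$}\label{app:der}
Let $\hat s=s+\lambda$, $\hat t=t+\lambda$, $\hat u=u+\lambda$ and
$\Sigma=4+3\lambda$. Define $x$ by
\[
p(\zeta)=(\zeta-\hat s)(\zeta-\hat t)(\zeta-\hat u)
=\zeta^3-\Sigma\zeta^2-x\zeta-y\,.
\]
As in refs.~\cite{Roskies,MRW}, we trade the amplitude for three fully
symmetric functions. A convenient choice is
\begin{equation}
F_n(x,y)=\frac{\hat s^nA_s}{p'(\hat s)}+\frac{\hat t^{\,n}A_t}{p'(\hat t)}
+\frac{\hat u^nA_u}{p'(\hat u)}\,,\qquad n=0,1,2\,.
\end{equation}
There are no poles at coinciding roots, because $A_s=A_t$ for $s=t$. The
inverse relation is
\begin{equation}\label{inv}
A_s=F_2-(\hat t+\hat u)\,F_1+\hat t\hat u\,F_0\,.
\end{equation}

\subsection*{Analyticity}
Take $\lambda$ and $y$ real, with $|\lambda|+|y|^{1/3}<1$. For any complex
$x$, one root of $p$ has modulus at most $|y|^{1/3}$, so that one Mandelstam
variable has modulus less than 1. By (i), $F_n$ is analytic unless one of the
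other two equals some $s'\geq4$. With $\xi=s'+\lambda$, this happens at
\[
x=x'(\xi,y)\equiv\xi^2-\Sigma\xi-y/\xi\,.
\]
The other two roots are then $\tau=t'+\lambda$ and $\upsilon=u'+\lambda$, and
\[
x'-x=\frac{p(\xi)}{\xi}\,,\qquad
\frac{\partial x'}{\partial\xi}=2\xi-\Sigma+\frac{y}{\xi^2}
=\frac{(\xi-\tau)(\xi-\upsilon)}{\xi}>0\,.
\]
There is thus a single cut. Across it, the absorptive parts of $A_s$, $A_t$,
$A_u$ are $w_0$, $w_+$, $w_-$, where $w_\pm=w_2\pm(\tau-\upsilon)\,w_1$. The
Cauchy integrand becomes
\begin{gather}
\frac{dx'\;\mathrm{Abs}\,F_n}{x'-x}=\frac{ds'\,N_n}{p(\xi)}\,,\nonumber\\
N_n=\xi^nw_0-\frac{\tau^n(\xi-\upsilon)\,w_+-\upsilon^n(\xi-\tau)\,w_-}
{\tau-\upsilon}\,.\label{N}
\end{gather}

\subsection*{Subtractions}
Let $h(s')=\sum_I\im T^I(s',2)$. By (i), the integral $\int ds'\,h/s'^3$
converges. By positivity, $h$ bounds the imaginary parts at all points within
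a distance 2 of the physical $t$-interval. Cauchy's estimate then bounds
their $t$-derivatives within a distance 1. Since
$\partial\tau/\partial y=O(\xi^{-2})$, we have
\begin{equation}\label{Nb}
N_n=O(\xi^nh)\,,\qquad\partial_yN_n=O(\xi^{n-2}h)\,.
\end{equation}

For $x\to-\infty$ and complex $y$ with $|y|\leq|x|/2$, one root of $p$ stays
within the unit disc and the others are $\pm i|x|^{1/2}+O(1)$. The twice
subtracted dispersion relations imply that the amplitudes are $o(|x|)$,
uniformly in $y$. As $|p'|$ is of order $|x|$ at all three roots,
$F_n=o(|x|^{n/2})$. Cauchy's estimate in $y$ gives, at fixed $y$,
\[
F_n(x,y)-F_n(x,y_0)=o(|x|^{n/2-1})\,.
\]
So $F_0$ tends to zero, and so do these differences for $n=1,2$. By
(\ref{Nb}), the corresponding unsubtracted Cauchy integrands are $O(h/s'^3)$,
uniformly for $x\to-\infty$. The integrals therefore converge and tend to
zero as well. In each case, function and integral differ by a polynomially
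bounded entire function that vanishes as $x\to-\infty$. Hence they are equal.

For $F_1(x,y_0)$ and $F_2(x,y_0)$, which are $o(|x|)$, the same argument
applies after one subtraction, which we make at threshold. Adding the
relations for the differences, we find
\begin{equation}
F_0=\frac1\pi\int_4^\infty\! ds'\,\frac{N_0}{p(\xi)}\,,\qquad
F_n=c_n+\frac1\pi\int_4^\infty\! ds'\left\{\frac{N_n}{p(\xi)}
-\frac{N_n}{p(\xi)}\bigg|_{\rm thr}\right\},
\end{equation}
for $n=1,2$, with constants $c_1$ and $c_2$. Insert this in (\ref{inv}). Since
$\hat t+\hat u$ is linear in $s$, the amplitude is given by the integral of
\begin{equation}\label{k0}
k=\frac{N_2-(\hat t+\hat u)\,N_1+\hat t\hat u\,N_0}{p(\xi)}\,,
\end{equation}
up to terms linear in $s$, inside and outside the integral. These are fixed by
$A(4,0,0)=\frac{32\pi}{3}(a_0^0-a_0^2)$ and $A(0,4,0)=16\pi a_0^2$. This
gives (\ref{rep}) for small $\lambda$ and $y$, once (\ref{k0}) is identified
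with (\ref{k}).

\section{Kernel}\label{app:kernel}
Let $q(\zeta)=(\zeta-\hat t)(\zeta-\hat u)$ and $P=\hat t\hat u$. The
numerator of (\ref{k0}) is the expression (\ref{N}) with each power $\zeta^n$
replaced by $q(\zeta)$. The relations $\tau+\upsilon=\Sigma-\xi$ and
$\tau\upsilon=\hat sP/\xi$ imply
\[
q(\tau)=(\xi-\hat s)\,(P/\xi-\tau)\,,
\]
and likewise for $\upsilon$. With $p(\xi)=(\xi-\hat s)\,q(\xi)$, this yields
\[
k=\frac{w_0}{\xi-\hat s}+\frac{\xi-P/\xi}{q(\xi)}\;w_2
-\frac{\xi^2-\Sigma\xi+3P+P(2\hat s-\Sigma)/\xi}{q(\xi)}\;w_1\,.
\]
In partial fractions with respect to $\xi$, the coefficients of $w_2$ and
$w_1$ are
\[
\frac1{s'-t}+\frac1{s'-u}-\frac1\xi\qquad\mbox{and}\qquad
\frac{s-u}{s'-t}+\frac{s-t}{s'-u}-1-\frac{2s-4-\lambda}{\xi}\,,
\]
in agreement with (\ref{k}).

\section{Range of validity}\label{app:range}
We continue (\ref{rep}) analytically in two steps. First, at a fixed point of
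the Mandelstam triangle close to $(4,0,0)$, we increase $\lambda$ to its final
value. Then we move $s$ at fixed scattering angle to the desired point,
staying just above the real axis. By symmetry, we may assume $t\geq u$ at the
end point, so the left hand side is analytic along the path by (i).

On the right, $t'\to-\lambda$ for $s'\to\infty$, uniformly near the path. The
estimates (\ref{Nb}) therefore continue to hold, and the integral converges
uniformly at its upper end. It remains to check that, for real points of the
path, $t'$ stays inside the domain of analyticity of the imaginary parts. On
bounded intervals of $s'$, this extends to a complex neighbourhood of the path
by compactness.

\subsection*{Case (b)}
Consider the first region in (\ref{ds}); the second is its mirror image. Put
$a=s'-4$ and $c=t'-16$, so that $a,c>0$ and $ac\geq64$. The inequality between
arithmetic and geometric means gives
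\begin{align*}
s't'&=ac+16a+4c+64\geq256\,,\qquad -u'=a+c+16\geq32\,,\\
-(s't'+t'u'+u's')&=a^2+c^2+ac+20a+32c+256>852\,.
\end{align*}
A singularity can thus be met only if
\[
y-y_0=s't'u'+\lambda\,(s't'+t'u'+u's')<-8192-852\,\lambda\,.
\]
In the Mandelstam triangle, $y\geq y_0$. In the physical region,
$y-y_0\geq-\lambda s(s-4)$. No singularity is therefore encountered if
$s(s-4)\leq852+8192/\lambda$.

\subsection*{Case (a)}
Here $t'$ must lie inside the ellipse (\ref{tM}). Negative values of $t'u'$
occur only in the second step, where $\lambda=28$ and, because $s<32$, $y>0$.
The two roots are then real, one of them is positive, and
$(t'+28)(u'+28)>0$. The other one thus lies between $-28$ and 0, inside the
ellipse. By symmetry, both do.

For $t'u'\geq0$, the cosine $z'$ is physical or imaginary. The semi-major axis
in the $z'$-plane is $1+2t_M/v$, so the condition is $t'u'<(t_M+v/2)^2$. Now
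$y\leq y_0$ at the physical points of the path, $y-y_0$ is arbitrarily small
at the others, and $\lambda/(s'+\lambda)$ increases with $\lambda$. It
suffices to show that
\begin{equation}\label{ell}
\frac{28\,s'v}{s'+28}<\left(t_M+\frac v2\right)^2,
\end{equation}
with a margin that stays away from zero.

For $s'\leq32$, the left hand side is at most $15v$, while $t_M\geq8$ and
$(8+v/2)^2-15v\geq15$. For $s'\geq32$, we have $t_M=4+64/(v-12)$, so the right
hand side exceeds $(4+v/2)^2+64(v+8)/(v-12)$. Subtracting the left hand side
from this expression gives
\[
\frac{r^2\,(r^2+92r+2160)+1680\,r+5680}{4\,(v-12)(v+32)}\,,\qquad
r=v-42\geq-14\,.
\]
The numerator is at least $1068r^2+1680r+5680$, which is positive, and the
ratio grows at large $r$. This proves (\ref{ell}).

\section{Numerics for the exotic S-wave}\label{app:num}
From (\ref{k}), the integrand for $T^2=A_t+A_u$ is
\begin{multline}\label{kT2}
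(w_0+w_2)\left\{\frac1{s'-t}+\frac1{s'-u}\right\}
+2w_2\left\{\frac1{s'-s}-\frac1{s'+\lambda}\right\}\\
+w_1\left\{\frac{t-s}{s'-u}+\frac{u-s}{s'-t}-\frac{2(s'-s)}{s'+\lambda}\right\}
-2k_B+\frac{s-4}{4}\,(k_A-k_B)\,.
\end{multline}
The function $\kappa$ is $s'^3$ times the angular average of this expression,
for the input (\ref{pom}) without the factor $\sigma s'$. The dependence on
$z^2$ is nearly linear, and we replace the average by the value at
$z^2=\frac13$, that is, at $t=-5.917$, $u=-22.083$. For $\lambda=28$ and
$s'=103.5$, for instance,
\begin{multline*}
\kappa/s'^3=-0.008227\,e^{-29.417\,b}+0.038092\,e^{-70.083\,b}\\
+0.015941\,e^{-32.949\,b}-0.042875\,e^{-66.551\,b}\,.
\end{multline*}
The standard representation (appendix D of CCGL) gives instead
\begin{multline*}
\frac{\kappa}{s'^3}=\bigg\langle-\frac{su}{s'(v+t)(s'-s)}
\left\{\frac{2s'-4+t}{s'-u}\,e^{bt}+e^{-b(v+t)}\right\}\\
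-\frac{st\,(2s'-4)}{s'v\,(s'-t)(v+t)}\bigg\rangle\,,
\end{multline*}
where negligible terms proportional to $e^{-bv}$ are omitted. The average
extends over $-14<t<0$, and we evaluate it with the two-point Gauss rule. The
values are listed in table \ref{tab:kappa}. Table \ref{tab:res} follows from
(\ref{d02}) by Simpson's rule in the variable $s_2/s'$, with $\sigma=0.75$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||r|r|r||r|r|r|}\hline
&\multicolumn{3}{c||}{$b=0.05$}&\multicolumn{3}{c|}{$b=0.08$}\\\hline
$s'$&standard&$\lambda=28$&$\lambda=56$&standard&$\lambda=28$&$\lambda=56$\\
\hline
103.5&1750&872&--&1550&323&--\\
207&1560&574&129&1400&235&5\\
414&1500&--&125&1340&--&21\\
$\infty$&1450&442&109&1300&191&20\\\hline
\end{tabular}
\end{center}
\caption{\label{tab:kappa}The function $\kappa(s')$ at the nodes used.}
\end{table}

For the isoscalar D-wave, $w_1=w_2=0$ and
$w_0=\frac{160\pi}{3}\,\im t_2^0\,(1-6t'u'/v^2)$. A narrow resonance
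contributes $\frac53M\Gamma_{\pi\pi}K$ to $d_0^2$, where $K$ is the angular
average of (\ref{kT2}) for $w_0=1-6t'u'/v^2$. For the $f_2$, we use $s'=83.5$
and $M\Gamma_{\pi\pi}=10.3$. The result is $K=2.5\cdot10^{-3}$ for
$\lambda=28$, while the standard representation gives $0.46\cdot10^{-3}$.

\end{document}
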